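\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lev}{lev}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.} }

\title[Injective finite element approximation]{The order of injective finite element approximation of homeomorphisms in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a homeomorphism with modulus of continuity $\omega$. In the plane, every triangulation of mesh size $h$ carries an injective piecewise affine map within distance $C\omega(h)$ of $f$, where $C$ is an absolute constant. In dimension three this fails by a power of $h$. We construct a Lipschitz homeomorphism of the cube whose distance from all injective finite element maps of fixed degree, on quasi-uniform meshes of size $h$, is at least $ch^{49/50}$.
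\end{abstract}

\maketitle

\section{Introduction and main results}

A deformation of an elastic body has to be injective, and a finite element computation should respect this constraint. Interpolation does not respect it, since the piecewise affine interpolant of a homeomorphism can fold on arbitrarily fine meshes. This is one of the motivations for the Ball--Evans problem, which asks whether Sobolev homeomorphisms are limits of piecewise affine homeomorphisms; see \cite{Ball} and the survey \cite{He}. The answer is positive in the plane by Iwaniec, Kovalev and Onninen \cite{IKO} and Hencl and Pratelli \cite{HP}. A positive solution in dimension three is given in the recent preprints \cite{OA1,OA2}. For the passage from diffeomorphisms to piecewise affine maps see \cite{IO}.

These theorems do not say how fine the mesh has to be. We are aware of quantitative constructions only in the plane, due to Bellido and Mora-Corral \cite{BMC} for bi-H\"older maps and to Daneri and Pratelli \cite{DP} for bi-Lipschitz maps. Both assume regularity of the inverse, and both adapt the triangulation to the map. In a computation the mesh is given first. Without the injectivity constraint, a mesh of size $h$ gives the uniform error
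$$
\omega(f,h)=\sup\{|f(x)-f(y)|:|x-y|\le h\}.
$$
The quantitative form of the Ball--Evans question that we study is whether injective elements achieve the same order. In dimension one they trivially do. We show that the answer is yes in dimension two and no in dimension three.

By a \emph{polygon} we mean a compact connected region of $\R^2$ bounded by finitely many disjoint simple closed polygonal curves. For a triangulation $\T$ of a polygon, $S(\T)$ denotes the space of continuous maps into $\R^2$ that are affine on each triangle.

\begin{thm}\label{plane}
There is an absolute constant $C$ with the following property. Let $\T$ be any triangulation of a polygon $\Omega$ by triangles of diameter at most $h$, and let $f\colon\Omega\to\R^2$ be continuous and injective. Then there is an injective $g\in S(\T)$ such that
\begin{equation}\label{jackson}
\|f-g\|_{L^\infty(\Omega)}\le C\max_{T\in\T}\diam f(T)\le C\omega(f,h).
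\end{equation}
If $f(\Omega)$ is convex and at least one injective element of $S(\T)$ agrees with $f$ on $\partial\Omega$, then $g$ can be chosen equal to $f$ on $\partial\Omega$.
\end{thm}

Nothing is assumed about $f^{-1}$ or about the shapes of the triangles, and the mesh is not refined. Under the usual angle conditions we can also control derivatives.

\begin{thm}\label{gradient}
Let $\Omega,\T,h,f$ be as in Theorem~\ref{plane}, and let all angles of $\T$ be at least $\alpha_0>0$.
\begin{enumerate}[\upshape(i)]
\item If $f\in W^{1,1}(\Omega,\R^2)$, there is an injective $g\in S(\T)$ that satisfies \eqref{jackson} and
$$
\|Dg\|_{X(\Omega)}\le C(\alpha_0)\|Df\|_{X(\Omega)}
$$
for all rearrangement invariant Banach function spaces $X$.
\item If $f\in W^{2,2}(\Omega,\R^2)$ and $\T$ has no obtuse angle, there is an injective $g\in S(\T)$ with
$$
\|f-g\|_{W^{1,2}(\Omega)}\le C(f,\Omega,\alpha_0)\big(h+\omega(f,h)\big)^{1/4}.
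$$
\end{enumerate}
\end{thm}

In dimension three we allow more general elements. An \emph{$(h,M)$-mesh} of $[0,1]^3$ is a finite decomposition into convex polyhedra such that every segment of length $t$ meets at most $M(1+t/h)$ of them. Shape-regular quasi-uniform meshes of size $h$ have this property with $M$ independent of $h$.

\begin{thm}\label{space}
There is a Lipschitz homeomorphism $f$ of $\Omega=[0,1]^3$ onto itself, equal to the identity on $\partial\Omega$, with the following property. For all $M,d\ge1$ there are $c,h_0>0$ such that
$$
\|f-g\|_{L^\infty(\Omega)}\ge c\,h^{49/50}
$$
whenever $h<h_0$ and $g\colon\Omega\to\R^3$ is continuous, injective, and polynomial of degree at most $d$ on each cell of some $(h,M)$-mesh.
\end{thm}

On tetrahedral meshes of size $h$ the interpolant of this $f$ has error $O(h)$, so the loss is caused by injectivity alone. No boundary condition and no bound on $Dg$ is imposed.

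\begin{remark}
We do not claim that the exponents $1/4$ and $49/50$ are sharp. We also leave open whether Lipschitz homeomorphisms of the cube admit injective approximation with some positive order.
\end{remark}

\subsection{A brief description of the proofs}

In the plane we cover the target by a square grid whose cells are larger than the sets $f(T)$. Near every grid line we find a walk along mesh edges, and we move its vertices onto that line in the correct order. We then shorten the remaining edges as far as possible. The resulting map may be degenerate, but it is a limit of the convex combination maps of Tutte \cite{Tu} and Floater \cite{Fl}, which are injective. Replacement over convex cells of the target goes back to \cite{IKO}, and the tightening of graphs is a device of Petrunin and Stadler \cite{PS}. For Theorem~\ref{gradient}(i) we bound $|Dg|$ on each triangle by a local average of $|Df|$. This way of treating all rearrangement invariant norms at once is taken from Campbell, Greco, Schiattarella and Soudsk\'y \cite{CGSS}.

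In dimension three we study one level set $\Sigma$ of one coordinate of $g$. It meets short segments only a few times because $g$ is a finite element map. Its loops link no curve in its complement because $g$ is injective. We construct a twisted configuration, called a lock, in which these two facts force a new path in the complement of $\Sigma$. This path closes a curve to which the argument applies in the next lock. After $m$ rounds we have joined the two sides of $\Sigma$, which is absurd. The whole arrangement has size polynomial in $m$, and this gives the loss of a power of $h$.

That trivial tangles can force complicated spanning surfaces is known from Hass, Snoeyink and Thurston \cite{HST}. Our arrangement of locks mixes the branching pattern of Alexander's horned sphere with the doubling pattern of the Whitehead continuum. Either pattern alone would have exponential size.

\section{Preliminaries}

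The letter $C$ denotes absolute constants unless a dependence is indicated. Matrices carry the Frobenius norm, and $\dist_\infty$ is the distance in the maximum norm. If $q$ is defined on the vertices of a graph and $e$ is an edge with ends $a,b$, we write $|q(e)|=|q(a)-q(b)|$.

\subsection{Convex combination maps}

Let $K$ be a simplicial triangulation of a closed disc. We identify a map $q$ from its vertices to $\R^2$ with its piecewise affine extension. Boundary values are \emph{admissible} if they map the boundary cycle homeomorphically onto the boundary of a convex polygon $Y$, and no interior edge joining two boundary vertices is mapped into $\partial Y$. Given positive weights $w_{ab}$, not necessarily symmetric, consider the equations
\begin{equation}\label{tutte}
\sum_{b\sim a}w_{ab}\big(q(b)-q(a)\big)=0\qquad\text{for all interior vertices }a.
\end{equation}
By the maximum principle they have a unique solution for any boundary values, and the solution lies in the convex hull of those values.

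\begin{thm}[Tutte, Floater; see {\cite[Theorem 4.1]{Fl}}]\label{floater}
A solution of \eqref{tutte} with admissible boundary values is injective.
\end{thm}

We need a degenerate version. A \emph{cluster} of $q$ is a maximal connected set of vertices on which $q$ is constant. It is \emph{interior} if it contains no boundary vertex. We call $q$ \emph{balanced} if its value on every interior cluster $A$ lies in the convex hull of its values at the vertices outside $A$ adjacent to $A$.

\begin{lemma}\label{closure}
If $q$ is balanced and its boundary values are a limit of admissible ones, then $q$ is a limit of injective piecewise affine maps on $K$.
\end{lemma}

\begin{proof}
For each interior cluster $A$ choose numbers $\lambda_{ab}\ge0$ with sum one, indexed by the edges with $a\in A$ and $b\notin A$, such that
\begin{equation}\label{balance}
\sum_{a\in A,\ b\notin A}\lambda_{ab}\big(q(b)-q(a)\big)=0.
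\end{equation}
Put $\lambda_{ab}=0$ in all other cases. For $t>0$ let $w_{ab}=1$ if $a$ and $b$ are in the same cluster, and $w_{ab}=t\lambda_{ab}+t^2$ otherwise. Solve \eqref{tutte} with admissible boundary values that tend to those of $q$ as $t\to0$. The solutions are injective and bounded, so a sequence of them converges to some $q^*$. We show that $q^*=q$.

In the limit, $\sum(q^*(b)-q^*(a))=0$ at each interior vertex $a$, where $b$ runs over the neighbours of $a$ in its own cluster. By the maximum principle, $q^*$ is constant on interior clusters and equals $q$ on the other clusters. Now sum \eqref{tutte} over an interior cluster. The terms of weight one cancel. Dividing by $t$ and letting $t\to0$ shows that $q^*$ also satisfies \eqref{balance}.

Suppose that a coordinate of $q^*-q$ or of $q-q^*$ has a positive maximum. Among the clusters where it is attained, choose $A$ with the largest $|q|$. This cluster is interior, and by \eqref{balance} the maximum is also attained at each $b$ with $\lambda_{ab}>0$, $a\in A$. Thus $q(A)$ is a convex combination of points $q(b)\ne q(A)$ with $|q(b)|\le|q(A)|$. This is impossible.
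\end{proof}

\subsection{Straightening along a grid}

\begin{prop}\label{straight}
Let $\T$ be a triangulation of a polygon $\Omega$ and let $f\colon\Omega\to\R^2$ be continuous and injective, with $\diam f(T)\le\delta$ for all $T\in\T$. Let $p\in S(\T)$ satisfy $|p-f|\le\delta$ at the vertices. Let $\nu\ge1$ be an integer and let $\mathcal G$ be a square grid of lines with spacing $400\nu\delta$. Then for every $\eta>0$ there is an injective $g\in S(\T)$ such that
\begin{enumerate}[\upshape(i)]
\item $\|f-g\|_{L^\infty(\Omega)}\le C\nu\delta$,
\item $|g(e)|\le C|p(e)|+\eta$ for every edge $e$,
\item $|g(e)|\le|p(e)|+\eta$ if $\dist(f(e),\mathcal G)>C\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
\step{1}{Reduction to a triangulated square}
Approximate $f$ within $\delta/2$ by an embedding that is piecewise affine on some subdivision of $\T$ \cite[Section 6]{Mo}. It carries $\T$ to a curvilinear triangulation of a polygon, with triangles of diameter at most $2\delta$. Attach to this polygon an outer polygonal collar whose fibres have diameter less than $\delta$. Let $Q$ be a square bounded by grid lines that contains the result in its interior.

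Triangulate the part of $Q$ outside the polygon and its collar by straight triangles of diameter less than $\delta$. Do this so that no interior edge joins two points of $\partial Q$, and so that the outer ends of the fibres over the original boundary vertices are vertices. Over an original boundary edge $ab$, the collar has an outer side with vertices $c_0,\dots,c_r$, where $c_0$ lies over $a$. Triangulate this piece by the curvilinear triangles $ac_ic_{i+1}$ and $abc_r$.

We obtain a triangulation $K$ of $Q$ that contains $\T$ as a subcomplex. Write $x(a)\in Q$ for the position of a vertex, and put $p(a)=x(a)$ at the new vertices. Rescale so that $4\delta=1$, and choose coordinates in which the grid lines are $x_i\in L\Z$, where $L=100\nu$. Then the triangles have diameter at most $1$, and
$$
|p(a)-x(a)|\le1,\qquad |p(e)|\le3 .
$$
We shall use that the edges of all triangles meeting a connected subset of $Q$ form a connected graph.

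\step{2}{Flattening near the grid}
Let $\phi\colon\R\to\R$ be continuous, equal to $100k$ on $[100k-40,100k+40]$ for $k\in\Z$, and affine on the remaining intervals. Put $\Phi(y)=(\phi(y_1),\phi(y_2))$. Let $\chi\colon\R^2\to[0,1]$ be $\frac1{50}$-Lipschitz, equal to $1$ within distance $50$ of $\mathcal G$ and to $0$ beyond distance $100$. Define on the vertices
$$
q^0=p+\chi(p)\big(\Phi(p)-p\big).
$$
Then $|q^0-p|\le C$ and $|q^0(e)|\le C|p(e)|$.

\step{3}{Monotone walks}
Let $P_k$ be the set of vertices of the triangles that meet the strip $|x_1-100k|\le35$. On $P_k$ we have $|p_1-100k|\le37$, and so $\phi(p_1)=100k$.

Fix a horizontal grid line through the interior of $Q$, and two consecutive strips that meet $Q$. To ease notation, let these be $x_2=0$ and $k=0,1$. Let $R$ be the subgraph induced by the vertices with $p\in[20,80]\times[-30,30]$. On $R$ we have $q^0=\Phi(p)$. Call an edge of $R$ \emph{central} if $|p_2|\le5$ at both ends. For $0\le s\le20$ give the central edges the length $s|p(e)|$ and the other edges the length $20|p(e)|$. Let $d_s$ be the resulting distance from $P_0\cap R$ in $R$.

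The triangles meeting $[35,65]\times\{0\}$ provide a path of central edges from $P_0$ to $P_1$. Hence $\min_{P_1\cap R}d_s$ vanishes for $s=0$. For $s=20$ it is at least $20\cdot26$. By continuity we can fix $s$ so that it equals $100$. Put $d=\min\{d_s,100\}$. Then $d=\phi(p_1)$ on $(P_0\cup P_1)\cap R$, and $|d(e)|\le20|p(e)|$ on $R$.

Along a shortest path from $P_0\cap R$ to $P_1\cap R$ the function $d$ is nondecreasing. The numbers $|p(e)|$ sum to at least $26$ over this path, and to at most $5$ over its noncentral edges. So the path contains a central edge, and $|p_2|\le10$ on the whole path.

Let $\zeta\colon\R\to[0,1]$ be $\frac1{10}$-Lipschitz, equal to $1$ on $[-10,10]$ and to $0$ outside $(-20,20)$. On $R$ replace the first coordinate of $q^0$ by
$$
\zeta(p_2)\,d+\big(1-\zeta(p_2)\big)\phi(p_1).
$$
This function changes by at most $35|p(e)|$ along an edge of $R$. The replacement affects only vertices with $p\in(34,66)\times(-20,20)$, and all their neighbours belong to $R$.

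Do this for all interior horizontal lines and all consecutive strips. Do the same for the interior vertical lines, with the coordinates interchanged. No vertex is affected twice. The resulting map $q^1$ satisfies
\begin{equation}\label{qone}
|q^1-p|\le C,\qquad |q^1(e)|\le C|p(e)|,\qquad q^1=p\ \text{ where }\dist(p,\mathcal G)\ge100 .
\end{equation}
On $\partial Q$ it equals $\Phi(x)$. These boundary values are the limit of the admissible values $(1-t)\Phi(x)+tx$.

Return to the line $x_2=0$. Join the consecutive shortest paths to each other, and the extreme ones to the vertical sides of $Q$, using the triangles that meet the rectangles $[100k-35,100k+35]\times[-12,12]$. The vertices of these triangles lie in $P_k$ and have $|p_2|\le14$, so $q^1=(100k,0)$ there. We get a walk from the left side of $Q$ to the right side, drawn in $|x_2|\le16$, along which $q^1_2$ is constant and $q^1_1$ is nondecreasing. Every interior grid line has such a walk.

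\step{4}{Tightening}
Let $V_0$ consist of the boundary vertices and the vertices of these walks. Among all $q$ with $q=q^1$ on $V_0$ and $|q(e)|\le|q^1(e)|$ for all edges, choose one that minimises $\sum_e|q(e)|$.

This map is balanced. Indeed, suppose that an interior cluster meets a walk. Then the walk leaves the cluster in both directions, and the first values that it reaches lie on one line, on opposite sides of the value of the cluster. Suppose instead that the cluster misses $V_0$. If its value were outside the convex hull of the neighbouring values, then moving it to the nearest point of this hull would shorten all outgoing edges.

Let $A$ be a component of the graph induced by the vertices outside $V_0$. Its drawing crosses none of the walks, so it lies in a square of side $L+32$. Moreover, $q(A)$ lies in the convex hull of the values of $q^1$ at the neighbours of $A$ in $V_0$. Otherwise, projecting onto this hull would lengthen no edge and would shorten at least one. Together with \eqref{qone}, this gives $|q-x|\le CL$ at every vertex.

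By Lemma~\ref{closure} there are injective piecewise affine maps on $K$ arbitrarily close to $q$. Their restrictions to $\T$ satisfy (i)--(iii), by \eqref{qone} and the last estimate.
\end{proof}

\subsection{A tree with locks}

The rest of this section prepares the three-dimensional example. We consider graphs $G\subset\R^2$ made of unit edges of the lattice $\Z^2$, in which each edge has an integer \emph{level} $\lev e\ge0$.

\begin{definition}
A \emph{lock} is a triple of horizontal edges $e^-,e^0,e^+$ of $G$ over the same interval $[x_0,x_0+1]$, at heights $y^-<y^0<y^+$, such that
$$
\lev e^-=\lev e^+=\lev e^0+1
$$
and every other horizontal edge of $G$ between $e^-$ and $e^+$ has level greater than $\lev e^0$. We call $e^0$ the \emph{gate} and $e^\pm$ the \emph{controls}. The \emph{footprint} of the lock is
$$
\Pi=[x_0+\tfrac13,x_0+\tfrac23]\times[y^--\tfrac13,y^++\tfrac13].
$$
\end{definition}

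\begin{lemma}\label{tree}
Let $j\ge0$, $m=2^j$ and $b=2\cdot20^j$. There are integers $0<a\le b$ and $0<c<b$, a graph $G\subset[0,a]\times[-b,b]$ symmetric in the $x$-axis, and a family of locks with disjoint footprints, such that the following hold.
\begin{enumerate}[\upshape(i)]
\item $G$ is the disjoint union of three trees $D,F^+,F^-$. The tree $D$ contains the axis $[0,a]\times\{0\}$ and meets the boundary of the rectangle only at the ends of the axis. The tree $F^\pm$ meets this boundary only at $(0,\pm c)$.
\item The edges of level $0$ form the axis, and the edges of level $m$ form $F^+\cup F^-$. All levels in $D$ are less than $m$, and they do not increase along paths towards the axis.
\item The axis contains a gate.
\item If a control belongs to $D$, then its path to the axis contains a gate of the same level as this control.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$ take $a=2$, $c=1$, $D=[0,2]\times\{0\}$ and $F^\pm=[0,1]\times\{\pm1\}$, with one lock over $[0,1]$.

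Given the graph for $j$, dilate it by the factor $4$ and let $a,b,c$ denote the dilated numbers. Each edge becomes four edges of the same level. In each lock keep one of the four resulting columns. Place a second copy of the dilated graph above the first, translated by $(0,3b)$, and raise all its levels by $m$. Place the mirror image of this copy below. We describe the additions in the upper half-plane and reflect them to the lower one.

Extend the middle axis to $[-8,a+8]$, and add the two paths of level $m$
$$
(0,c)\to(-4,c)\to(-4,3b)\to(0,3b),\qquad (a,3b)\to(a+4,3b)\to(a+4,0).
$$
Let $A$ be the union of the first path and the tree $F^+$ of the middle copy. The new tree $D$ consists of the extended axis, the three old trees $D$, the tree $A$, the second path, and the mirror images of the last two.

Everything drawn so far lies in the grid of spacing $4$. Hence $\{\dist_\infty(\cdot,A)=1\}$ is a simple closed lattice curve that meets the previous drawing only at $(1,3b)$. Delete its four edges that join $(0,3b+1)$ to $(0,3b-1)$ through this point. Join the ends $(0,3b\pm1)$ of the remaining arc vertically to $(0,3b\pm c)$, and so to the two trees $F^\pm$ of the upper copy. Finally attach the segment $[-8,-5]\times\{2b\}$ to the arc. The tree so obtained is the new $F^+$, and all its edges get the level $2m$.

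The new rectangle is $[-8,a+8]\times[-5b,5b]$. After a translation, (i)--(iii) hold for $j+1$. The locks of the three copies remain locks, because each new edge that crosses a footprint has level $2m$. For (iv), the only new case is a control in $A$ or in its mirror image. Such a control has level $m$. Its path to the axis runs along the whole axis of the upper or lower copy, which contains a gate of level $m$.
\end{proof}

From now on fix $j\ge1$ and put
$$
m=2^j,\qquad N=3\cdot20^j,\qquad n=N^5 .
$$
Extend the axis of $D$ to the whole line $y=0$, with level $0$. The rest of $G$ lies in $[-N+1,N-1]^2$.

\subsection{A Lipschitz function with twisted level sets}

Consider a lock whose gate has level $k$, so that $0\le k\le m-1$. Its \emph{box} is $B=\Pi\times[-m,m]$. For $|t|\le\frac18$ let $\Gamma_t$ be the boundary of the rectangle
$$
\big\{(y,z):\ y^--t\le y\le y^++t,\ |z|\le m-k-\tfrac12+t\big\}.
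$$
These curves fill an annulus, which we call the \emph{frame} of the lock.

\begin{lemma}\label{twist}
There are bi-Lipschitz homeomorphisms $\Psi,\tau$ of $\R^3$, equal to the identity outside $[-N,N]^3$, and a $Cm$-Lipschitz function $v\colon\R^3\to[-m,m]$, independent of $x$ and nondecreasing in $y$, such that $u=v\circ\Psi$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item $u(x,y,0)=m\sgn y$ whenever $\dist_\infty((x,y),G)\ge\frac14$.
\item The function $w=u\circ\tau$ satisfies $|\partial_xw|\le CN^3n$ and $|\partial_yw|+|\partial_zw|\le Cn$ almost everywhere.
\item In each box, $\tau$ is the identity on the section $x=x_0+\frac13$. On the section $x=x_0+\frac12$ it is an $n$-fold Dehn twist of the frame, and it is the identity off the frame.
\end{enumerate}
\end{lemma}

No bound on the Lipschitz constants of $\Psi$ and $\tau$ is claimed.

\begin{proof}
\step{1}{The function $u$}
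For $0\le i<m$ let $D_i$ be the union of the edges of level at most $i$. It is a tree containing the axis. Put
$$
r_i=\frac18+\frac i{8m},\qquad \rho_i(r)=\min\{1,\,16m(r-r_i)_+\},
$$
and define
$$
U(x,y)=\sgn y\sum_{i=0}^{m-1}\rho_i\big(\dist_\infty((x,y),D_i)\big),\qquad
U_0(y)=\sgn y\sum_{i=0}^{m-1}\rho_i(|y|).
$$

For $0<r<\frac12$, the set $\{\dist_\infty(\cdot,D_i)=r\}$ consists of one simple polygonal line in each half-plane, and its vertices depend affinely on $r$. The bands swept out for $r_i\le r\le r_i+\frac1{16m}$ are disjoint and ordered by $i$. Map them to straight strips, bilinearly on each trapezoid, so that the lines with parameter $r$ go to $y=\pm r$ and the map is the identity outside $[-N,N]^2$. The remaining parts of this square are polygonal discs. Over them the map extends by the piecewise linear Schoenflies theorem. We get a bi-Lipschitz homeomorphism $\psi$ of $\R^2$, equal to the identity outside the square, with $U=U_0\circ\psi_2$.

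With $s=\min\{1,(m+1-|z|)_+\}$, let $\Psi(x,y,z)=(s\psi(x/s,y/s),z)$ if $s>0$, and let $\Psi$ be the identity if $s=0$. Put
$$
v(x,y,z)=\sgn y\,\min\{|U_0(y)|,(m-|z|)_+\}.
$$
Then $u=\sgn U\,\min\{|U|,(m-|z|)_+\}$. This function is $Cm$-Lipschitz and satisfies (i).

\step{2}{Coordinates on a frame}
Fix a lock with gate of level $k$. On its footprint $U$ depends only on $y$. Within distance $\frac13$ of a horizontal edge of level $l$ at height $y'$ we have
$$
|U|=l+\sum_{i=l}^{m-1}\rho_i(|y-y'|),
$$
and elsewhere $|U|=m$. By the definition of a lock, on the vertical sides of $\Gamma_t$ we have $|u|=\min\{k+1,m-|z|\}$. On the horizontal sides we have
$$
|u|=k+\min\{\rho_k(|y-y^0|),\tfrac12-t\}.
$$

Mark on $\Gamma_t$ its corners, the points of the vertical sides with $|z|=m-k-1$, and the points of the horizontal sides with
$$
|y-y^0|=r_k\qquad\text{or}\qquad|y-y^0|=r_k+\frac{1/2-t}{16m}.
$$
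These are $16$ points ($14$ if $k=m-1$), and they depend affinely on $t$. They cut $\Gamma_t$ into segments of length between $1/(64m)$ and $CN$. On each segment $u$ is affine and varies by at most $1$. Let $\vartheta\mapsto\sigma(t,\vartheta)$, $\vartheta\in\R/\Z$, traverse these segments in equal times and at constant speed on each, starting from the upper right corner. Then
\begin{equation}\label{angular}
|\partial_\vartheta(u\circ\sigma)|\le16\qquad\text{for }|t|\le\tfrac18 .
\end{equation}

Extend $\sigma$ to $-1\le t\le-\frac18$ by coning from the centre of the rectangle, and regard $(1+t,\vartheta)$ as polar coordinates on a disc. The vector $\partial_t\sigma$ has length at most $CN$, and its component normal to the relevant side is at least $\frac38$. Together with the bounds on the segments, this shows that $\sigma$ and $\sigma^{-1}$ are $CN^2$-Lipschitz. So $u\circ\sigma$ is $CN^3$-Lipschitz on the disc.

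\step{3}{The twist}
Let $\alpha$ be the tent function that vanishes at $x_0+\frac13$ and $x_0+\frac23$ and equals $1$ at $x_0+\frac12$. Let $\beta(t)=\min\{1,\frac12-4t\}$. In every box put
$$
\tau\big(x,\sigma(t,\vartheta)\big)=\big(x,\sigma(t,\vartheta+n\alpha(x)\beta(t))\big),
$$
and let $\tau$ be the identity elsewhere. Then (iii) holds, and $|\partial_xw|\le CN^3n$.

Rotations of the disc are isometries. Hence the terms of $\nabla_{y,z}w$ that do not contain $\beta'$ are bounded by $CN^5=Cn$. The term containing $\beta'$ occurs only on the frame, where $|\nabla_{y,z}t|=1$. By \eqref{angular} it is at most $64n$. This proves (ii).
\end{proof}

\subsection{Paths through the locks}

To each lock we attach the segments
$$
\ell_0=\{x_0+\tfrac13\}\times J\times\{0\},\qquad \ell_1=\{x_0+\tfrac12\}\times J\times\{0\},
$$
where $J=[y^+-\frac14,y^++\frac14]$. For $r=\frac14,\frac13$ put
$$
Z_r=\{(x,y,0):\ |x|,|y|\le N,\ \dist_\infty((x,y),G)\ge r\}.
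$$
Let $Z^+$ and $Z^-$ be the parts of $Z_{1/3}$ with $y>0$ and $y<0$. They are path connected, because $G$ has no cycles. The components of $Z_{1/3}\cap B$ that lie between the controls of a lock are flat rectangles. We call them \emph{upper banks} or \emph{lower banks}, according as $y>y^0$ or $y<y^0$ on them. Both kinds exist.

By a \emph{cycle} we mean a finite sum $\gamma$ of oriented closed polygonal curves in $\R^3$. Its solid angle, divided by $4\pi$, is a smooth map $\theta_\gamma\colon\R^3\setminus\gamma\to\R/\Z$. The integral of $d\theta_\gamma$ over a loop is the linking number of the loop with $\gamma$. We write $W_\gamma(e)$ for the winding number of the projection of $\gamma$ to the $xy$-plane about the midpoint of an edge $e$.

In the next two lemmas $\Sigma\subset\R^3$ is a compact set with the following properties.
\begin{enumerate}[(S1)]
\item $\Sigma\cap Z_{1/4}=\emptyset$.
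\item For every cycle $\gamma$ in $[-N,N]^3\setminus\Sigma$, the restriction of $\theta_\gamma$ to $\Sigma$ has a continuous real-valued lift.
\item For every lock, $\Sigma$ meets $\ell_0\cup\tau(\ell_1)$ in fewer than $n$ points.
\end{enumerate}

\begin{lemma}\label{onelock}
Fix a lock. Suppose that $\gamma$ is a cycle in $[-N,N]^3\setminus\Sigma$ whose part over the footprint lies in $Z_{1/3}$, and that
\begin{equation}\label{windings}
W_\gamma(e^+)=W_\gamma(e^-)=1,\qquad W_\gamma(e^0)=0 .
\end{equation}
Then a polygonal path in $B\setminus\Sigma$ joins an upper bank to a lower bank.
\end{lemma}

\begin{proof}
Suppose not. Let $E$ be the union of the components of $B\setminus\Sigma$ that contain upper banks. Then $E$ meets no lower bank. Write $\theta=\theta_\gamma$. The lift given by (S2) extends to a smooth lift $\theta_0$ on an open neighbourhood $O$ of $\Sigma$ whose closure misses $\gamma\cup Z_{1/4}$. Choose a smooth function $\chi$ on $B$ that equals the indicator function of $E$ outside a compact subset of $O$.

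Consider the cyclic covering space
$$
\widetilde B=\{(\xi,r)\in(B\setminus\gamma)\times\R:\ \theta(\xi)=r \bmod 1\}.
$$
Over $O$ it splits into the sheets $r=\theta_0+i$, $i\in\Z$. Let $\mu_i$ be the $1$-form that equals $d\chi$ on the $i$-th sheet and vanishes elsewhere. It is smooth and closed.

Let $\lambda$ be a loop in $B\setminus\gamma$ with a closed lift $\tilde\lambda$. If $\lambda\subset O$, all the forms $\mu_i$ integrate to zero over $\tilde\lambda$. Otherwise each maximal arc of $\lambda$ in $O$ lifts to one sheet, and contributes $0$ or $\pm1$ to the corresponding integral. It contributes $0$ if it misses $\Sigma$, because its ends then lie in the same component of $B\setminus\Sigma$. Therefore, for a simple loop $\lambda$,
\begin{equation}\label{count}
\int_{\tilde\lambda}\mu_i\in\Z,\qquad\Big|\int_{\tilde\lambda}\mu_i\Big|\le\#(\lambda\cap\Sigma).
\end{equation}

Let $\Gamma=\{x_0+\frac12\}\times\Gamma_0$. Counting the crossings of $\gamma$ with the rectangle bounded by $\Gamma$, we see that their linking number is $\pm(W_\gamma(e^+)-W_\gamma(e^-))=0$. So $\Gamma$ has a closed lift $\widetilde\Gamma$. Integration by parts gives
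\begin{equation}\label{moment}
\sum_i i\int_{\widetilde\Gamma}\mu_i=\int_{\widetilde\Gamma}(r-\theta_0)\,d\chi=-\int_\Gamma(\chi\,d\theta+\theta_0\,d\chi).
\end{equation}
The last form is closed on $B\setminus\gamma$. Within the section $x=x_0+\frac12$ and off $\gamma$, the curve $\Gamma$ is homologous to a sum of loops that closely surround the banks. The form vanishes near the lower banks and equals $d\theta$ near the upper banks. So the right-hand side of \eqref{moment} is $\pm(W_\gamma(e^+)-W_\gamma(e^0))=\pm1$. By \eqref{count}, there is an $i$ for which $\int_{\widetilde\Gamma}\mu_i$ is a nonzero integer.

Now let $\lambda$ consist of $\ell_0$, $\tau(\ell_1)$, and the two segments parallel to the $x$-axis that join their ends. These two segments lie in $Z_{1/4}$, so $\#(\lambda\cap\Sigma)<n$. The loop $\lambda$ lies in the union of the flat rectangle between $\ell_0$ and $\ell_1$ and the frame in the section $x=x_0+\frac12$. This union misses $\gamma$. In it, $\lambda$ is freely homotopic to $\Gamma$ traversed $\pm n$ times, by Lemma~\ref{twist}(iii). Lifting the homotopy gives a closed lift $\tilde\lambda$ with
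$$
\Big|\int_{\tilde\lambda}\mu_i\Big|=n\Big|\int_{\widetilde\Gamma}\mu_i\Big|\ge n .
$$
This contradicts \eqref{count}.
\end{proof}

\begin{lemma}\label{alllocks}
A path in $[-N,N]^3\setminus\Sigma$ joins $Z^+$ to $Z^-$.
\end{lemma}

\begin{proof}
We show that the conclusion of Lemma~\ref{onelock} holds in every lock, by downward induction on the level $k$ of its gate. The lock whose gate lies on the axis then gives the required path.

Fix a lock and one of its controls $e$. We first construct a cycle $\gamma_e$ in $[-N,N]^3\setminus\Sigma$ whose part over the footprint lies in $Z_{1/3}$, and whose winding number is $1$ at $e$, $0$ at $e^0$, and $0$ or $1$ at the other control.

If $k=m-1$, then $e$ belongs to $F^+$ or $F^-$. Take for $\gamma_e$ the boundary of the $\frac13$-neighbourhood of that tree in the maximum norm, in the plane $z=0$.

If $k<m-1$, then by Lemma~\ref{tree}(iv) the path from $e$ to the axis contains the gate $e'$ of another lock, and $\lev e'=k+1$. The footprint $\Pi'$ of that lock does not meet the axis. By induction, its box contains a path that avoids $\Sigma$ and joins an upper bank to a lower bank. Close this path inside $Z^+$ or $Z^-$ to obtain $\gamma_e$.

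The projection of $\gamma_e$ lies in an open half-plane, so its winding number vanishes on the axis. It meets $D$ only in $\Pi'$, and its intersection number with $e'$ is $\pm1$. The paths from $e^-$, $e^0$ and $e^+$ to the axis contain only edges of level at most $k+1$, and the only such edge that meets $\Pi'$ is $e'$. Thus, for a suitable orientation of $\gamma_e$, its winding number at each of these three edges is $1$ if the corresponding path contains $e'$, and $0$ otherwise. The path from $e^0$ does not contain $e'$, since $\lev e^0=k$. So $\gamma_e$ has the stated properties.

One of the cycles $\gamma_{e^+}$, $\gamma_{e^-}$ and $\gamma_{e^+}+\gamma_{e^-}$ now satisfies \eqref{windings}, and Lemma~\ref{onelock} applies.
\end{proof}

\section{Proof of Theorems~\ref{plane} and~\ref{gradient}}

\step{1}{The uniform estimate}
Apply Proposition~\ref{straight} with $\delta=\max_T\diam f(T)$, with $\nu=1$, and with $p$ the nodal interpolant of $f$. This gives an injective $g$ satisfying \eqref{jackson}.

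\step{2}{Boundary values}
Under the additional hypothesis of Theorem~\ref{plane}, $\Omega$ is a disc and the boundary values of $f$ are admissible. Since $g$ is injective, the image of each interior vertex lies in the interior of the convex hull of the images of its neighbours. Hence $g$ satisfies \eqref{tutte} on $\T$ for some positive weights. Let $\tilde g$ solve the same equations with the boundary values of $f$. It is injective by Theorem~\ref{floater}, and the maximum principle gives
$$
\|\tilde g-g\|_{L^\infty(\Omega)}\le\|f-g\|_{L^\infty(\partial\Omega)} .
$$
This proves Theorem~\ref{plane}.

\step{3}{Rearrangement invariant norms}
Keep $\delta$ and $\nu$ as in Step~1. Following Cl\'ement \cite{Cl}, let $p(a)$ be the mean of $f$ over the triangles that contain $a$. Then $|p(a)-f(a)|\le\delta$. Let $T^*$ be the union of the triangles that meet $T$. The Poincar\'e inequality gives
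$$
|p(e)|\le C(\alpha_0)\,\frac{\diam T}{|T^*|}\int_{T^*}|Df|\qquad\text{for each edge $e$ of $T$}.
$$
The right-hand side is positive because $f$ is injective. So for small $\eta$, Proposition~\ref{straight}(ii) yields
$$
|Dg|\le C(\alpha_0)\,\mathcal A(|Df|),\qquad\text{where}\quad \mathcal A\varphi=\sum_{T\in\T}\frac{\mathbf 1_T}{|T^*|}\int_{T^*}\varphi .
$$
The sets $T^*$ have overlap at most $C(\alpha_0)$. Hence $\mathcal A$ has norm at most $C(\alpha_0)$ on $L^1$ and on $L^\infty$. By Calder\'on's interpolation theorem \cite[Chapter 3, Theorem 2.2]{BS}, the same bound holds on every rearrangement invariant Banach function space. This proves Theorem~\ref{gradient}(i).

\step{4}{The rate in $W^{1,2}$}
In this step constants may depend on $f$, $\Omega$ and $\alpha_0$. Let $p$ be the nodal interpolant, so that $\|Dp-Df\|_{L^2}\le Ch$. Put $\delta=h+\omega(f,h)$ and $\nu=\lceil\delta^{-1/2}\rceil$. For $q\in S(\T)$ we have
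\begin{equation}\label{cot}
\int_T|Dq|^2=\frac12\sum_{e\subset T}\cot\alpha_{T,e}\;|q(e)|^2 ,
\end{equation}
where $\alpha_{T,e}$ is the angle opposite to $e$. By assumption the coefficients are nonnegative.

Call $T$ exceptional if Proposition~\ref{straight}(iii) does not apply to one of its edges. For a uniformly distributed translate of the grid, a given triangle is exceptional with probability at most $C/\nu$. So we can choose the grid such that the exceptional triangles carry at most the fraction $C/\nu$ of $\int_\Omega|Dp|^2$. For small $\eta$, Proposition~\ref{straight} and \eqref{cot} give
$$
\int_\Omega|Dg|^2\le\Big(1+\frac C\nu\Big)\int_\Omega|Dp|^2+h\le\int_\Omega|Df|^2+C\Big(h+\frac1\nu\Big).
$$
Integration by parts and the trace inequality give
$$
\Big|\int_\Omega Df:D(g-f)\Big|\le C\|f\|_{W^{2,2}}\|g-f\|_{L^\infty}\le C\nu\delta .
$$
Therefore
$$
\int_\Omega|Dg-Df|^2=\int_\Omega\big(|Dg|^2-|Df|^2\big)-2\int_\Omega Df:D(g-f)\le C\delta^{1/2}.
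$$
Since also $\|g-f\|_{L^\infty}\le C\delta^{1/2}$, Theorem~\ref{gradient}(ii) follows.\qed

\section{Proof of Theorem~\ref{space}}

\step{1}{A homeomorphism for one scale}
Fix $j\ge1$ and take $\Psi,\tau,v,w$ from Lemma~\ref{twist}. Put
$$
\eps=N^{-10},\qquad s=1/N,\qquad \Lambda(x,y,z)=\eps n\,(N^3x,y,z).
$$
Then $\Lambda([-N,N]^3)\subset[-s,s]^3$. The bi-Lipschitz map $H=\Lambda\circ\Psi\circ\tau\circ\Lambda^{-1}$ is therefore the identity outside $[-s,s]^3$. The function $V=\eps v\circ\Lambda^{-1}$ is $C$-Lipschitz and nondecreasing in $y$, and $|V|\le\eps m\le s$. By Lemma~\ref{twist}(ii),
\begin{equation}\label{lipschitz}
V\circ H=\eps w\circ\Lambda^{-1}\quad\text{is $C$-Lipschitz.}
\end{equation}

Let $\widetilde V$ equal $V$ for $|y|\le s$ and $y$ for $|y|\ge2s$, and interpolate linearly in $y$ in between. Let $\kappa(t)$ equal $0$ for $|t|\le s$ and $t$ for $|t|\ge2s$, again interpolated linearly. Let $\zeta\colon\R\to[0,1]$ be $\frac1s$-Lipschitz, equal to $1$ on $[-2s,2s]$ and to $0$ outside $[-3s,3s]$. For $0<\eta<1$ let $P$ be the result of performing the following three maps in turn, each of which changes one coordinate:
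\begin{align*}
y&\mapsto y+(1-\eta)\zeta(x)\zeta(z)\,(\widetilde V-y),\\
x&\mapsto x+(1-\eta)\zeta(y)\zeta(z)\,(\kappa(x)-x),\\
z&\mapsto z+(1-\eta)\zeta(x)\zeta(y)\,(\kappa(z)-z).
\end{align*}
Each map is $C$-Lipschitz and strictly increasing in the coordinate that it changes. So $P$ is a $C$-Lipschitz homeomorphism of $\R^3$, equal to the identity outside $[-3s,3s]^3$. On $[-s,s]^3$ it equals $(1-\eta)(0,V,0)+\eta\,\mathrm{id}$.

Put $f_j=P\circ H$. Outside $[-s,s]^3$ this homeomorphism equals $P$, and inside it equals
$$
(1-\eta)\,(0,\eps w\circ\Lambda^{-1},0)+\eta H .
$$
By \eqref{lipschitz}, we can fix $\eta$ so small that $f_j$ is $C$-Lipschitz with $C$ independent of $j$, and that its second coordinate satisfies
\begin{equation}\label{second}
|(f_j)_2-\eps w\circ\Lambda^{-1}|\le\tfrac14\eps m\qquad\text{on }[-s,s]^3 .
\end{equation}

\step{2}{The map $f$ and the choice of scale}
The map $f_j$ is the identity outside a cube of side $2\cdot20^{-j}$. Place disjoint translates of these cubes, $j\ge1$, in the interior of $\Omega$. On the $j$-th cube let $f$ be $f_j$ conjugated by the translation, and elsewhere let $f$ be the identity. Then $f$ is a Lipschitz homeomorphism of $\Omega$ that fixes $\partial\Omega$ pointwise.

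Let $g$ be as in the theorem. Choose the least $j$ for which $2dM\eps\le h$. If $h$ is small enough in terms of $d$ and $M$, then $n>4dM$ and $\eps\ge c(d,M)h$. We claim that
\begin{equation}\label{claim}
\|f-g\|_{L^\infty(\Omega)}\ge\tfrac12\eps m .
\end{equation}
Since $20^{1/5}<2$, we have $\eps^{-1/50}=N^{1/5}\le2m$. Thus \eqref{claim} proves the theorem.

\step{3}{A level set of $g$}
Suppose that \eqref{claim} fails. Translate the source and the target so that the $j$-th cube is centred at the origin. The box $\Omega'=\Lambda^{-1}(\Omega)$ contains $[-N,N]^3$ in its interior, and
$$
\tilde g=g\circ\Lambda\circ\tau^{-1}\colon\Omega'\to\R^3
$$
is continuous and injective. By \eqref{second} and Lemma~\ref{twist}(i),
\begin{equation}\label{signs}
\tilde g_2\,\sgn y>\tfrac14\eps m\qquad\text{on }Z_{1/4}.
\end{equation}

For each lock, the segments $\Lambda(\ell_0)$ and $\Lambda(\ell_1)$ have length $\eps n/2$. The mesh cuts each of them into at most $M(1+\eps n/(2h))$ pieces, on which $g_2$ is a polynomial of degree at most $d$. Choose $t_0$ with $|t_0|<\eps m/4$ so that none of these finitely many polynomials is identically $t_0$. Put
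$$
\Sigma=\{\xi\in\Omega':\ \tilde g_2(\xi)=t_0\}.
$$
Property (S1) follows from \eqref{signs}. Since $\tau$ fixes $\ell_0$, the number of points of $\Sigma$ on $\ell_0\cup\tau(\ell_1)$ is at most
$$
2dM+\frac{dM\eps n}h\le2dM+\frac n2<n .
$$
This is (S3).

\step{4}{The use of injectivity}
It remains to check (S2). Let $\gamma$ be a cycle in $[-N,N]^3\setminus\Sigma$. The map $\theta_\gamma$ has a real lift on the sphere $\partial\Omega'$. Extend this lift to a continuous function $\theta_1\colon\Omega'\to\R$. Then $\theta_\gamma-\theta_1$ is a continuous map from $\Sigma$ to $\R/\Z$ that vanishes on $\Sigma\cap\partial\Omega'$.

The map $\tilde g$ sends $\Sigma$ homeomorphically onto a compact subset of the plane $\{y=t_0\}$. By invariance of domain, the image of $\Sigma\setminus\partial\Omega'$ is open in this plane. So $(\theta_\gamma-\theta_1)\circ\tilde g^{-1}$, extended by zero, is a continuous map from the whole plane to $\R/\Z$. It has a real lift because the plane is simply connected. Hence $\theta_\gamma$ has a real lift on $\Sigma$.

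By Lemma~\ref{alllocks}, a path in $\Omega'$ joins $Z^+$ to $Z^-$ without meeting $\Sigma$. By \eqref{signs}, the function $\tilde g_2-t_0$ has opposite signs at its ends. This contradiction proves \eqref{claim}.\qed

\end{document}
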